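\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal L}

\title{A short proof of nonlinear stability in a free boundary model of active locomotion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A cell that crawls by myosin contraction can be described by a Keller--Segel system on a moving interval. Berlyand, Safsten and Truskinovsky proved that, for large viscosity, its slow traveling waves are asymptotically stable. Their proof rests on a spectral analysis of the non-self-adjoint linearization and on the Gearhart--Pr\"uss--Greiner theorem. We give a short proof whose tools are the implicit function theorem and the Poincar\'e inequality. At each time the solution is compared with the traveling wave, of a slightly different activity level, that has the same first Fourier coefficient. This comparison produces a Lyapunov functional, and the linearization about the wave is never studied. The argument is uniform in the viscosity, requires the perturbation to be small only in $L^2$, gives rates of convergence, and covers the bifurcation point itself. Stability of the resting cell follows from one energy estimate.
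\end{abstract}

\section{Introduction}

Myosin motors contract the actin network of a cell, and the resulting flow carries the motors along. When contraction is strong enough, this feedback gathers the motors at one end and the cell starts to move. Recho, Putelat and Truskinovsky \cite{RPT13,RPT15} described the mechanism by a one-dimensional Keller--Segel system with free boundaries, and found traveling waves that branch off the resting state as the activity grows. For two-dimensional versions of the model, the bifurcation and the stability of the waves are studied in \cite{RB,SRB}, and the direction of the bifurcation in \cite{BKL}.

We consider the rigid limit of the one-dimensional model. It has two parameters, the activity $P$ and the viscosity $Z$. Berlyand, Safsten and Truskinovsky \cite{BST} proved that the resting state is asymptotically stable when $P/Z<\pi^2$. Their main theorem \cite[Theorem 6.13]{BST} states that the traveling wave of velocity $V$ is asymptotically stable when $|V|<V^*$ and $Z>Z^*$, with thresholds $V^*,Z^*$ independent of $V$ and $Z$.

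The difficulty in that theorem is that the linearization about a wave is not self-adjoint, while its spectral gap is only of order $V^2$. In \cite{BST} the critical eigenvalue is located by a third-order expansion of the wave and the exchange of stability theorem \cite{CR73}. The other eigenvalues are located by a Gershgorin theorem for infinite matrices. Resolvent bounds and the Hille--Yosida and Gearhart--Pr\"uss--Greiner theorems then give linear decay, and an $H^1$ estimate transfers the decay to the nonlinear problem. This route needs $V\ne0$, since at $V=0$ the linearization has a kernel.

The present proof avoids these steps by means of two observations. First, the equation depends smoothly on $1/Z$ up to $Z=\infty$, where the problem linearized at rest is diagonal in the cosine basis. One application of the implicit function theorem at that point gives the waves for all large $Z$ at once, and a two-line energy identity shows that they bifurcate supercritically. Second, the equation is affine in the activity. Hence a wave that belongs to the wrong activity solves it up to an explicit residual, whose amplitude is a scalar $f(a)$ depending on the first Fourier coefficient $a$ of that wave. We write the solution as the wave with the same coefficient $a$ plus a remainder $r$, and show that
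\[
\frac{d}{dt}\Big(\frac12\nrm{r}_{L^2}^2-\int^a f\Big)\le-\nrm r_{L^2}^2-f(a)^2 .
\]
The main theorem of \cite{BST}, including the case $V=0$, follows from this inequality (Theorem \ref{thm:main}). No result of \cite{BST} is used in the proof. As in \cite{BST}, we treat only slow waves and large $Z$, and we do not compute $V^*$ and $Z^*$.

The ingredients have classical sources. Dividing the steady equation by the amplitude is the device of Crandall and Rabinowitz \cite{CR71}. Following a solution along a family of special solutions by an orthogonality condition is the modulation method, see \cite{Wei}. The principle that a scalar bifurcation function governs the dynamics near a simple eigenvalue is developed by de Oliveira and Hale \cite{OH}. One could also approach the problem through a center manifold, or for $V\neq0$ through the principle of linearized stability \cite{Hen}. Our functional replaces both: the curve of waves is not invariant under the flow, and it does not have to be. Finally, Chelly et al.\ \cite{Che} found a quasi-potential for a frictionless version of the model, which corresponds to $Z=\infty$. Our functional is a different one and requires no variational structure.

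\section{The model}\label{sec:model}

Let $I=(-1/2,1/2)$ and $P,Z>0$. In the frame attached to the cell, the myosin density $m$ and the pressure $\phi$ satisfy ``Model C'' of \cite{BST}:
\begin{equation}\label{eq:C}
\begin{cases}
m_t=m''+\phi'(1/2)\,m'-(m\phi')', & m'(\pm1/2)=0,\quad \int_I m\,dx=1,\\
-Z\phi''+\phi=Pm, & \phi,\ \phi'\text{ periodic on }I .
\end{cases}
\end{equation}
Primes denote derivatives in $x$. The mass is conserved, and its normalization is part of the phase space, as in \cite{BST}. The cell moves with velocity $\phi'(1/2)$. A traveling wave of velocity $V$ is thus a steady state of \eqref{eq:C} with $\phi'(1/2)=V$, and its stability in \eqref{eq:C} is stability up to shifts in the laboratory frame.

We write $\nrm\cdot$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2(I)$, and $L^2_0$ for the functions of mean zero. Set
\[
u=m-1,\qquad \kappa=P/Z,\qquad\delta=1/Z .
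\]
To eliminate the pressure, let $A$ be the inverse of $-d^2/dx^2$ on $L^2_0$ with periodic boundary conditions. It is self-adjoint and $0\le A\le(2\pi)^{-2}$. Since $\phi-P=A(-\phi'')$, the second line of \eqref{eq:C} says that $-\phi''=\kappa(1+\delta A)^{-1}u$. Therefore
\begin{equation}\label{eq:W}
\phi'(1/2)-\phi'=\kappa W_\delta u,\qquad\text{where}\quad (W_\delta u)(x)=\int_{-1/2}^x(1+\delta A)^{-1}u\,dy .
\end{equation}
The function $W_\delta u$ vanishes at $\pm1/2$. The operator $W_\delta:L^2_0\to L^\infty$ is analytic in $\delta$ for $|\delta|<1$, and for every $\delta\ge0$
\begin{equation}\label{eq:Wbounds}
\nrm{W_\delta u}_{L^\infty}\le\nrm{(W_\delta u)'}\le\nrm u,\qquad \nrm{(W_\delta-W_0)u}_{L^\infty}\le\delta\nrm u .
\end{equation}
Integrating \eqref{eq:W} over $I$ shows that the velocity of the cell is $\kappa\int_IW_\delta u\,dx$.

Model \eqref{eq:C} now reads $u_t=J(u)'$ with $J(u)=0$ at $\pm1/2$, where
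\[
J(u)=u'+\kappa(1+u)W_\delta u .
\]
We use it only in the weak form
\begin{equation}\label{eq:weak}
\ip{u_t}{v}=-\ip{J(u)}{v'}\qquad\text{for all }v\in H^1(I).
\end{equation}
A \emph{solution} is a function $u$, locally square integrable in time with values in $H^1\cap L^2_0$, such that $u_t$ is locally square integrable with values in $(H^1)^*$ and \eqref{eq:weak} holds for almost every $t$. This includes classical and strong solutions. Each initial value in $L^2_0$ gives a unique solution, which continues as long as $\nrm u$ stays bounded (Appendix A). In particular, the solutions in the theorems below are global. Steady states are the solutions of $J(u)=0$.

We use the orthonormal bases
\[
e_n=\sqrt2\cos n\pi(x+\tfrac12)\ \text{ of }L^2_0,\qquad s_n=\sqrt2\sin n\pi(x+\tfrac12)\ \text{ of }L^2,\qquad n\ge1,
\]
for which
\begin{equation}\label{eq:basis}
e_n'=-n\pi s_n,\qquad W_0e_n=\frac{s_n}{n\pi}.
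\end{equation}
Let $H=\{h\in H^1\cap L^2_0:\ip h{e_1}=0\}$. Expansion in the $e_n$ gives the Poincar\'e inequalities $\nrm{v'}\ge\pi\nrm v$ on $H^1\cap L^2_0$ and $\nrm{h'}\ge2\pi\nrm h$ on $H$.

\section{Stationary Solutions}

The resting cell is $m=1$, $\phi=P$. The next statement contains \cite[Theorem 4.1]{BST}.

\begin{theorem}\label{thm:rest}
Suppose $\kappa=P/Z<\pi^2$, and let $\varepsilon=(\pi^2-\kappa)/(2\pi\kappa)$. If $m$ solves \eqref{eq:C} and $\nrm{m(0)-1}<\varepsilon$, then
\[
\nrm{m(t)-1}\le\exp\big(-(\pi^2-\kappa)t/2\big)\,\nrm{m(0)-1}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
Take $v=u$ in \eqref{eq:weak}. By \eqref{eq:Wbounds} and the Poincar\'e inequality,
\[
\frac12\frac d{dt}\nrm u^2=-\nrm{u'}^2+\kappa\ip{(W_\delta u)'}u-\kappa\ip{uW_\delta u}{u'}
\le-\Big(1-\frac\kappa{\pi^2}-\frac\kappa\pi\nrm u\Big)\nrm{u'}^2 .
\]
While $\nrm u\le\varepsilon$, the right side is at most $-\frac12(\pi^2-\kappa)\nrm u^2$. So $\nrm u$ never reaches $\varepsilon$, and the bound follows.
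\end{proof}

\section{Traveling Waves}

We construct the waves as functions of their first Fourier coefficient $a$ and of $\delta$. Negative values of $\delta$ are allowed here only so that $\delta=0$ is an interior point.

\begin{theorem}\label{thm:branch}
There are $\eta_0\in(0,1)$ and smooth functions $\theta(a,\delta)\in e_1+H$ and $k(a,\delta)\in\mathbb R$ on the square $|a|,|\delta|\le\eta_0$, with $\theta(0,0)=e_1$ and $k(0,0)=\pi^2$, such that:
\begin{itemize}
\item[(i)] $M_a:=a\,\theta(a,\delta)$ is a steady state for the activity $\kappa=k(a,\delta)$, that is,
\begin{equation}\label{eq:steady}
M_a'+k(a,\delta)\,(1+M_a)W_\delta M_a=0;
\end{equation}
\item[(ii)] $k$ is even in $a$, and $9\le k\le10$, $\;3\le\partial_a^2k\le4$;
\item[(iii)] the velocity $\nu(a,\delta)=k\int_IW_\delta M_a\,dx$ satisfies $\nu(0,\delta)=0$ and $2\le\partial_a\nu\le3$.
\end{itemize}
\end{theorem}

\begin{proof}
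For $h=\sum_{n\ge2}h_ne_n\in H$ put $\theta=e_1+h$ and
\[
\Phi(h,k;a,\delta)=\theta'+k(1+a\theta)W_\delta\theta\in L^2 .
\]
This map is smooth, and it vanishes at $(0,\pi^2;0,0)$ by \eqref{eq:basis}. Its derivative in $(h,k)$ at that point is
\begin{equation}\label{eq:DPhi}
(h,l)\mapsto h'+\pi^2W_0h+lW_0e_1=\frac l\pi s_1-\pi\sum_{n\ge2}\Big(n-\frac1n\Big)h_ns_n ,
\end{equation}
which is an isomorphism of $H\times\mathbb R$ onto $L^2$. The implicit function theorem gives a locally unique smooth solution $(h,k)(a,\delta)$ of $\Phi=0$. Multiplying $\Phi=0$ by $a$ gives (i).

The substitution $\theta(x)\mapsto-\theta(-x)$, $a\mapsto-a$ fixes $e_1$, preserves $H$, and turns $\Phi(x)$ into $\Phi(-x)$. By uniqueness, $k$ is even in $a$.

It remains to compute two numbers, and for this we set $\delta=0$. Multiply $\Phi=0$ by $W_0\theta$ and integrate. The cubic term drops out, because $\theta\,(W_0\theta)^2=\frac13\big((W_0\theta)^3\big)'$. We obtain $k\nrm{W_0\theta}^2=\nrm\theta^2$, that is,
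\begin{equation}\label{eq:rayleigh}
(k-\pi^2)\nrm{W_0\theta}^2=\sum_{n\ge2}(1-n^{-2})h_n^2 .
\end{equation}
At the base point $\partial_a\Phi=\pi^2e_1W_0e_1=\pi s_2/\sqrt2$, so \eqref{eq:DPhi} gives $h=\frac{\sqrt2}3a\,e_2+O(a^2)$. Since $\nrm{W_0e_1}^2=\pi^{-2}$, identity \eqref{eq:rayleigh} yields $k(a,0)=\pi^2(1+a^2/6)+O(a^3)$. Thus
\[
\partial_a^2k(0,0)=\frac{\pi^2}3\in(3,4),\qquad \partial_a\nu(0,0)=\pi\int_Is_1\,dx=2\sqrt2\in(2,3).
\]
The inequalities in (ii) and (iii) follow by continuity once $\eta_0$ is small enough.
\end{proof}

By \eqref{eq:steady}, $M_a'\in H^1_0$. Hence $1+M_a$ lies in $H^2$ and satisfies the boundary conditions in \eqref{eq:C}.

\begin{definition}\label{def:wave}
Let $Z\ge1/\eta_0$ and $|V|\le2\eta_0$. By (iii), there is a unique $b\in[-\eta_0,\eta_0]$ with $\nu(b,1/Z)=V$, and $|V|/3\le|b|\le|V|/2$. The \emph{traveling wave of velocity $V$} and its activity are
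\[
m_T=1+M_b,\qquad P_T(V)=Z\,k(b,1/Z).
\]
\end{definition}

Remark \ref{rem:same} confirms that these are the waves considered in \cite{BST}.

\section{Stability of Traveling Waves}

We now prove the main result. From here on, $c$ and $C$ denote positive absolute constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

\begin{theorem}\label{thm:main}
There are absolute constants $V^*,Z^*,c,C>0$ with the following property. Let $|V|<V^*$, $Z>Z^*$ and $P=P_T(V)$. Let $m$ solve \eqref{eq:C}, and put $d(t)=\nrm{m(t)-m_T}$.
\begin{itemize}
\item[(i)] If $V\ne0$ and $d(0)<cV^2$, then $d(t)\le C|V|^{-1}\exp(-cV^2t)\,d(0)$ for all $t\ge0$.
\item[(ii)] If $V=0$ and $d(0)<c$, then $d(t)^2\le C\,d(0)/\big(1+t\,d(0)\big)$ for all $t\ge0$.
\end{itemize}
In particular, for each such $V$ and $Z$ there is $\varepsilon>0$ such that $\nrm{m(0)-m_T}_{H^1}<\varepsilon$ implies $\nrm{m(t)-m_T}_{L^2}\to0$ as $t\to\infty$.
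\end{theorem}

Fix $\delta$ and $\kappa$, and drop $\delta$ from the arguments of $\theta$ and $k$. We decompose any $u\in H^1\cap L^2_0$ with $\nrm u\le\eta_0$ as
\[
u=M_a+r,\qquad a=\ip u{e_1},\qquad r\in H .
\]
The wave $M_a$ is steady for the activity $k(a)$ rather than $\kappa$. By \eqref{eq:steady}, its flux at the activity $\kappa$ is exactly
\begin{equation}\label{eq:f}
J(M_a)=-f(a)\,\theta(a)',\qquad\text{where}\quad f(a)=a\Big(\frac{\kappa}{k(a)}-1\Big).
\end{equation}
For a fixed $b\in[-\eta_0,\eta_0]$, define
\[
\cL(u)=\frac12\nrm r^2-\int_b^af(s)\,ds .
\]
The following proposition is the only estimate on the evolution that we need.

\begin{proposition}\label{prop:lyap}
There is an absolute constant $\eta\in(0,\eta_0]$ such that, if $0\le\delta\le\eta$ and $|\kappa-\pi^2|\le\eta$, then every solution satisfies
\begin{equation}\label{eq:lyap}
\frac d{dt}\cL(u)\le-f(a)^2-\nrm r^2
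\end{equation}
almost everywhere on any time interval on which $\nrm u\le\eta$.
\end{proposition}

\begin{proof}
The constants in this proof do not depend on $\eta$. We write $f$ for $f(a)$. Since $|a|,\delta\le\eta$ and $\theta$ is smooth,
\begin{equation}\label{eq:small}
\nrm{\theta-e_1}_{H^1}+\nrm{M_a}+\nrm{\partial_aM_a-e_1}\le C\eta .
\end{equation}
Using \eqref{eq:f}, we expand the flux around $M_a$ and separate its leading part:
\begin{align*}
J(u)&=-f\theta'+r'+\kappa\,(W_\delta r+uW_\delta r+rW_\delta M_a)\\
&=-fe_1'+r'+\pi^2W_0r+E,
\end{align*}
where
\[
E=-f(\theta-e_1)'+(\kappa W_\delta-\pi^2W_0)r+\kappa\,(uW_\delta r+rW_\delta M_a).
\]
By \eqref{eq:Wbounds} and \eqref{eq:small}, $\nrm E\le C\eta\,(|f|+\nrm r)$.

We test \eqref{eq:weak} first with $e_1$ and then with $r$. Integration by parts and $\ip r{e_1}=0$ give
\[
\ip{r'}{e_1'}=\ip{W_0r}{e_1'}=0,\qquad\ip{W_0r}{r'}=-\nrm r^2 .
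\]
Hence, with $\dot a=da/dt$,
\begin{align}
\dot a&=\pi^2f-\ip E{e_1'},\label{eq:a}\\
\ip{u_t}r&=-\nrm{r'}^2+\pi^2\nrm r^2-\ip E{r'}\le-\tfrac34\nrm{r'}^2+\nrm E\,\nrm{r'} .\label{eq:r}
\end{align}
The last step is the Poincar\'e inequality on $H$. The function $a$ is $H^1$ in time, so $r$ has the same regularity as $u$, and $r_t=u_t-\dot a\,\partial_aM_a$. Using $\ip r{e_1}=0$ once more,
\[
\frac d{dt}\cL(u)=\ip{u_t}r-\dot a\,\ip{\partial_aM_a-e_1}r-f\dot a .
\]
By \eqref{eq:a}, $|\dot a|\le C(|f|+\nrm r)$. Inserting \eqref{eq:small}, \eqref{eq:a} and \eqref{eq:r}, we obtain
\[
\frac d{dt}\cL(u)\le-\tfrac34\nrm{r'}^2-\pi^2f^2+C\eta\,(|f|+\nrm{r'})^2 .
\]
If $C\eta\le1/8$, the right side is at most $-\frac12\nrm{r'}^2-f^2$, which implies \eqref{eq:lyap}.
\end{proof}

It remains to note that, because the bifurcation is supercritical, $\cL$ has a strict local minimum at the wave.

\begin{proof}[Proof of Theorem \ref{thm:main}]
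Let $b$ be as in Definition \ref{def:wave}, so that $\kappa=k(b)$ and $|b|\asymp|V|$. Choose $V^*\le2\eta_0$ and $Z^*\ge1/\eta$ such that $|V|<V^*$ and $Z>Z^*$ imply
\begin{equation}\label{eq:half}
\nrm{M_b}\le\eta/2,\qquad|k(b)-\pi^2|\le\eta/2 .
\end{equation}
This is possible because $M_b$ and $k$ are continuous at $(b,\delta)=(0,0)$. Proposition \ref{prop:lyap} then applies as long as $d\le\eta/2$.

By Theorem \ref{thm:branch}(ii), $k$ is even and $3s\le\partial_ak(s)\le4s$ for $s\ge0$. Hence $k(b)-k(s)$ is $b^2-s^2$ times a factor in $[3/2,2]$, and
\[
f(s)=q(s)\,s\,(b^2-s^2)\qquad\text{with }q\asymp1 .
\]
Since $f$ is odd, we may integrate it from $|b|$ to $|a|$, where it does not change sign. This gives
\begin{equation}\label{eq:equiv}
\cL\asymp(a^2-b^2)^2+\nrm r^2,\qquad \frac{d\cL}{dt}\le-c\,\big(a^2(a^2-b^2)^2+\nrm r^2\big).
\end{equation}
Moreover $|a-b|=|\ip{u-M_b}{e_1}|\le d$ and $\nrm{M_a-M_b}\le C|a-b|$, so
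\[
d\asymp|a-b|+\nrm r .
\]

(i) Let $b\ne0$. Note that $|b|\le\nrm{M_b}\le\eta/2$. As long as $d\le|b|/2$, we have $|a|\asymp|a+b|\asymp|b|$, and \eqref{eq:equiv} gives
\[
c\,b^2d^2\le\cL\le Cd^2,\qquad\frac{d\cL}{dt}\le-c\,b^2\cL .
\]
Therefore $d(t)\le C|b|^{-1}\exp(-cb^2t)\,d(0)$. If $d(0)$ is less than a small multiple of $b^2$, this bound stays below $|b|/4$. By continuity $d$ never reaches $|b|/2$, and the bound holds for all $t$.

(ii) Let $b=0$. As long as $d\le\eta/2$, \eqref{eq:equiv} gives $\cL\asymp a^4+\nrm r^2$ and
\[
c\,d^4\le\cL\le Cd^2,\qquad\frac{d\cL}{dt}\le-c\,(a^6+\nrm r^2)\le-c\,\cL^{3/2}.
\]
Integrating,
\[
d(t)^2\le C\cL(t)^{1/2}\le\frac{C\cL(0)^{1/2}}{1+ct\,\cL(0)^{1/2}}\le\frac{C\,d(0)}{1+t\,d(0)} .
\]
If $d(0)$ is small, this keeps $d$ below $\eta/4$, so the bound again holds for all $t$.
\end{proof}

\begin{remark}[Identification of the waves]\label{rem:same}
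Let $\delta\le\eta$. Applied to a steady state in the region $\nrm u\le\eta$, $|\kappa-\pi^2|\le\eta$, inequality \eqref{eq:lyap} forces $r=0$ and $f(a)=0$. So the only steady states in this region are $u=0$ and the waves $u=M_a$ with $\kappa=k(a)$.

In \cite{BST}, the waves form a continuous family, parameterized by velocity, that starts from $m=1$ at the first bifurcation point. For large $Z$ that point is $P_0=1+4Zy^2$, where $y\in(0,\pi/2)$ solves $\tan y=y+4Zy^3$. As $Z\to\infty$ we have $y\to\pi/2$, and so $P_0/Z\to\pi^2$. After enlarging $Z^*$, the family therefore starts in the interior of the above region. It coincides with the family of Definition \ref{def:wave} as long as it stays in the region, and by \eqref{eq:half} it cannot reach the boundary while $|V|<V^*$.
\end{remark}

\section{Appendix A}

We state the standard facts that were used.

\paragraph{Implicit function theorem \cite[\S15]{Dei}.}
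Let $X,\Lambda,Y$ be Banach spaces, and let $\Phi$ be a smooth map from a neighborhood of $(x_0,\lambda_0)\in X\times\Lambda$ to $Y$. Suppose that $\Phi(x_0,\lambda_0)=0$ and that $D_x\Phi(x_0,\lambda_0)$ is an isomorphism. Then the zeros of $\Phi$ near $(x_0,\lambda_0)$ form the graph of a smooth function $x(\lambda)$.

\paragraph{Energy identity \cite[Chapter III, Lemma 1.2]{Tem}.}
If $v\in L^2(0,T;H^1)$ and $v_t\in L^2(0,T;(H^1)^*)$, then $v\in C([0,T];L^2)$, the function $\nrm v^2$ is absolutely continuous, and $\frac d{dt}\nrm v^2=2\ip{v_t}v$.

\paragraph{Existence of solutions.}
This is needed only to know that the solutions in Theorems \ref{thm:rest} and \ref{thm:main} exist. Let $u_0\in L^2_0$ and $g\in L^2(0,T;L^2)$. By Lions' theorem \cite[Theorem 10.9]{Bre}, the linear problem $\ip{u_t}v=-\ip{u'+g}{v'}$ for all $v\in H^1$, with $u(0)=u_0$, has a unique solution in the above class. It has mean zero, and the energy identity gives
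\[
\sup_{t\le T}\nrm{u(t)}^2\le\nrm{u_0}^2+\frac12\int_0^T\nrm g^2\,dt .
\]
By \eqref{eq:Wbounds}, the map $u\mapsto\kappa(1+u)W_\delta u$ is Lipschitz from bounded subsets of $L^2_0$ to $L^2$. The contraction principle in $C([0,T];L^2_0)$ therefore gives a unique solution of \eqref{eq:weak}, with $T$ depending only on $\kappa$ and on a bound for $\nrm{u_0}$. The solution can thus be continued as long as $\nrm u$ stays bounded.

\begin{thebibliography}{99}

\bibitem{BKL} L.~Berlyand, O.~Krupchytskyi, T.~Laux, Change of bifurcation type in 2D free boundary model of a moving cell with nonlinear diffusion, arXiv:2506.03138.

\bibitem{BST} L.~Berlyand, C.~A.~Safsten, L.~Truskinovsky, Nonlinear stability in a free boundary model of active locomotion, arXiv:2410.21196. Theorem numbers refer to the arXiv version.

\bibitem{Bre} H.~Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

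\bibitem{Che} H.~Chelly et al., Cell motility as an energy minimization process, \emph{Phys. Rev. E} 105 (2022), 064401.

\bibitem{CR71} M.~G.~Crandall, P.~H.~Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971), 321--340.

\bibitem{CR73} M.~G.~Crandall, P.~H.~Rabinowitz, Bifurcation, perturbation of simple eigenvalues, and linearized stability, \emph{Arch. Rational Mech. Anal.} 52 (1973), 161--180.

\bibitem{Dei} K.~Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{Hen} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{OH} J.~C.~de Oliveira, J.~K.~Hale, Dynamic behavior from bifurcation equations, \emph{T\^ohoku Math. J.} 32 (1980), 577--592.

\bibitem{RPT13} P.~Recho, T.~Putelat, L.~Truskinovsky, Contraction-driven cell motility, \emph{Phys. Rev. Lett.} 111 (2013), 108102.

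\bibitem{RPT15} P.~Recho, T.~Putelat, L.~Truskinovsky, Mechanics of motility initiation and motility arrest in crawling cells, \emph{J. Mech. Phys. Solids} 84 (2015), 469--505.

\bibitem{RB} V.~Rybalko, L.~Berlyand, Emergence of traveling waves and their stability in a free boundary model of cell motility, \emph{Trans. Amer. Math. Soc.} 376 (2023), 1799--1844.

\bibitem{SRB} C.~A.~Safsten, V.~Rybalko, L.~Berlyand, Asymptotic stability of contraction-driven cell motion, \emph{Phys. Rev. E} 105 (2022), 024403.

\bibitem{Tem} R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\bibitem{Wei} M.~I.~Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, \emph{SIAM J. Math. Anal.} 16 (1985), 472--491.

\end{thebibliography}

\end{document}
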